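\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\p{\epsilon}
\def\pb{\bar{\p}}
\def\one{\mathbf{1}}
\def\n{\mathbf{n}}
\def\Gl{\underline{G}}
\DeclareMathOperator*{\argmax}{arg\,max}
\allowdisplaybreaks

\begin{document}

\title{Optimal Questions for an Unreliable Oracle over General Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bob wants to guess a discrete random variable in few attempts. He may first put one question to an oracle, whose answer reaches him through a noisy channel. Ardimanov, Shayevitz and Tamo proved that over the binary symmetric channel he should ask for the parity of the variable's rank, the zigzag question. We solve the problem for every binary-input channel and every nondecreasing guessing cost. An optimal question is obtained by rounding a linear program, and the zigzag is always optimal if and only if the channel is symmetric. For multiple-choice questions we prove a dichotomy over all additive channels in which every answer is possible and the truth is the single most likely one. Either all lies are equally likely, and the zigzag is optimal, or finding an optimal question is NP-hard. For generic additive channels, including all ternary ones with three distinct positive probabilities, hardness holds already for the expected guessing time. In fact it is NP-complete to decide whether the relaxation bound of Ardimanov, Shayevitz and Tamo is attained, which answers a question they left open.
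\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

Alice draws $X$ from $[N]=\{1,\ldots,N\}$ with probabilities $p(1)\geq\cdots\geq p(N)$, and Bob tries values one at a time until he finds it. If he needs $k$ guesses he pays $f(k)$, where $f:[N]\to\mathbb{R}$ is nondecreasing. Before guessing he may consult an oracle, Carole, who knows $X$. A \emph{question} is a map $q:[N]\to\Gamma$ into a finite set of labels. Carole's true answer is $q(X)$, and Bob receives the output $Y$ of a finite channel $W$ with this input. Let $G^f_q$ be his least expected cost given $Y$. A question is \emph{optimal} if it minimizes $G^f_q$.

When $\Gamma=\{0,1\}$ we identify $q$ with the set $A=q^{-1}(1)$. The \emph{zigzag} is the set $A_{\mathrm{ZZ}}$ of odd indices. Burin and Shayevitz~\cite{BS} conjectured that it minimizes the expected guessing time over the binary symmetric channel (BSC). Ardimanov, Shayevitz and Tamo proved more.

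\begin{theorem}[\cite{AST}]\label{thm:ast}
Over the BSC, the zigzag is optimal for every $p$ and every nondecreasing $f$.
\end{theorem}

For asymmetric binary channels,~\cite{AST} finds an optimal question only for $f(k)=k$, and only when the noise is so weak that Bob always exhausts the set indicated by Carole first. Our first result removes both restrictions and allows any output alphabet. Let $F(n)=f(1)+\cdots+f(n)$, with $F(0)=0$, and extend $F$ to a convex function on $[0,N]$ by linear interpolation. For an output $y$ and $\tau>0$ put
\[
i_y(\tau)=|\{x:p(x)W(y|1)\geq\tau\}|,\qquad j_y(\tau)=|\{x:p(x)W(y|0)\geq\tau\}|.
\]
On the polytope $\mathcal S$ of real sequences $(s_0,\ldots,s_N)$ with $s_0=0$ and $0\leq s_k-s_{k-1}\leq1$, define
\begin{equation}\label{eq:Phi}
\Phi(s)=\sum_y\int_0^\infty F\big(s_{i_y(\tau)}+j_y(\tau)-s_{j_y(\tau)}\big)\,d\tau .
\end{equation}
Discarding impossible outputs and merging outputs with equal likelihood ratios does not change $G_A^f$. We call $W$ \emph{symmetric} if, after this is done, some involution $\iota$ of the outputs satisfies $W(\iota y|0)=W(y|1)$ for all $y$.

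\begin{theorem}\label{thm:binary}
Let $W$ be any binary-input channel.
\begin{enumerate}[(i)]
\item For every $p$ and every nondecreasing $f$, we have $\min_A G^f_A=\min_{s\in\mathcal S}\Phi(s)$. For every minimizer $s$ and every $\theta\in[0,1)$, the question
\[
A=\{k\in[N]:\lfloor s_k+\theta\rfloor>\lfloor s_{k-1}+\theta\rfloor\}
\]
is optimal. For rational $W,p,f$ it can be computed in polynomial time.
\item If $W$ is symmetric, then $s_k=k/2$ is a minimizer, and the zigzag is optimal for all $p$ and $f$.
\item If $W$ is not symmetric, then for some $p$ with distinct probabilities, neither the zigzag nor its complement minimizes the expected guessing time.
\end{enumerate}
\end{theorem}

We next consider multiple-choice questions. Let $\Gamma$ be an abelian group of order $M$, for instance $\mathbb Z_M$. The channel is \emph{additive} if $Y=q(X)+V$, where $V$ is independent of $X$ and $\Pr(V=v)=\p_v$. The zigzag now labels $1,2,\ldots,N$ cyclically by the elements of $\Gamma$. Sort the $MN$ numbers $p(x)\p_v$ as $\sigma_1\geq\cdots\geq\sigma_{MN}$. As shown in~\cite{AST}, every question costs at least the \emph{unconstrained minimum}
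\[
\Gl^f=\sum_{k=1}^Nf(k)\,(\sigma_{M(k-1)+1}+\cdots+\sigma_{Mk}).
\]
That paper proves that it is NP-hard to decide whether an \emph{arbitrary} ordering of these terms is induced by a question. It leaves open the case that matters for guessing, namely the descending order, and with it the complexity of finding an optimal question. In the results below the channel is fixed and rational, and inputs are lists of rationals.

\begin{theorem}\label{thm:dich}
Fix an additive channel with $\p_0>\p_v>0$ for all $v\neq0$.
\begin{enumerate}[(i)]
\item If all $\p_v$ with $v\ne0$ are equal, the zigzag attains $\Gl^f$ for all $p$ and $f$.
\item Otherwise it is NP-complete to decide, given $p$ and $f$, whether some question attains $\Gl^f$. In particular, finding an optimal question is NP-hard.
\end{enumerate}
\end{theorem}

Part (i) was observed in~\cite{AST}, and the new statement is that it is the only tractable case, unless $\mathrm{P}=\mathrm{NP}$. For example, asking two yes/no questions in one batch over a BSC with $0<\p<1/2$ is an additive channel on $\mathbb Z_2^2$ that falls under (ii). For most channels the cost function can be fixed as well.

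\begin{theorem}\label{thm:fixed}
Fix an additive channel with $M\geq3$ and all $\p_v>0$, such that
\begin{equation}\label{eq:H}
\p_u/\p_v=\p_{u'}/\p_{v'}\quad\Longrightarrow\quad u-v=u'-v' .
\end{equation}
Fix any strictly increasing $f:\mathbb N\to\mathbb R$, such as $f(k)=k$. It is NP-complete to decide, given $p$, whether some question attains $\Gl^f$, even if the numbers $p(x)\p_v$ are all distinct. In particular, finding an optimal question is NP-hard.
\end{theorem}

Condition~\eqref{eq:H} holds whenever the ratios $\p_u/\p_v$ with $u\neq v$ are distinct, so it holds outside finitely many hypersurfaces. It also gives a complete picture for positive ternary noise.

\begin{corollary}\label{cor}
Let $\Gamma=\mathbb Z_3$, let all $\p_v$ be positive, and fix a strictly increasing $f$. If two of the $\p_v$ are equal, the zigzag is optimal. Otherwise, finding an optimal question is NP-hard. Moreover, in the hard cases of Theorems~\ref{thm:dich} and~\ref{thm:fixed}, no polynomial-time algorithm tests whether a given question is optimal, unless $\mathrm{NP}=\mathrm{coNP}$.
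\end{corollary}

Finally, although two questions in one batch are hard, two adaptive questions are easy.

\begin{proposition}\label{prop:adaptive}
Suppose Bob asks yes/no questions adaptively over a memoryless BSC with $0<\p<1/2$. With two questions, asking the zigzag of the current posterior order both times is optimal for all $p$ and $f$. With three questions, it can be suboptimal to begin with the zigzag.
\end{proposition}

All the proofs count the posterior terms above a threshold (Section~\ref{sec:lem}). With two labels, each count is a difference of two partial sums of the question, which makes the problem convex (Section~\ref{sec:binary}). With three noise levels, a count combines three partial sums. We use this to build registers, and linear tests on them, out of nearly equal probabilities (Section~\ref{sec:multi}). Section~\ref{sec:disc} lists the cases that remain open.

\section{Related Work}

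The study of guesswork goes back to Massey~\cite{Massey}. Arikan~\cite{Arikan} bounded the guessing moments under a given side information by R\'enyi entropies. Weinberger and Shayevitz~\cite{WS} studied the value of one bit of help that is computed from a noisy observation. In the present model, due to Burin and Shayevitz~\cite{BS}, the noise acts after the question is answered. They expressed the expected guessing time over the BSC through a cut in a weighted graph, and showed that the zigzag is within $1/4$ of optimal.

The closest work is~\cite{AST}, from which we take the unconstrained minimum. Its proof of Theorem~\ref{thm:ast} shows that this bound is attained. The bound requires the multiset of posterior terms to be the same for all questions, which fails for asymmetric channels.

Sums of convex functions of differences, such as~\eqref{eq:Phi}, are well understood. They are the objectives of convex dual network flow problems~\cite{AHO}, and are basic examples of $L^\natural$-convex functions~\cite{Murota}. Rounding all coordinates with a common shift is standard in that theory, and Hajek~\cite{Hajek} used it to prove that regularly spaced binary sequences are extremal in queueing. What is new in Theorem~\ref{thm:binary}(i) is that guesswork has this form. The counting in Proposition~\ref{prop:adaptive} is in the spirit of Berlekamp's volume argument~\cite{Berlekamp}.

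Barman and Fawzi~\cite{BF} proved hardness of optimal one-shot channel coding when the channel is part of the input. Here the channel is fixed, so an instance has to be encoded in the prior and, in Theorem~\ref{thm:dich}, in the cost. Our reductions start from positive 1-in-3 SAT~\cite{Schaefer} and planar 3-coloring~\cite{GJS}. Lemma~\ref{lem:lin} uses the standard device of passing to a core, as in~\cite{BJK}.

\section{Definitions and Basic Lemmas}\label{sec:lem}

The \emph{list} of an output $y$ consists of the $N$ \emph{posterior terms} $p(x)W(y|q(x))$. Let $n_y(\tau)$ be the number of its terms that are at least $\tau$, and write $\n(\tau)=(n_y(\tau))_y$ and $n(\tau)=\sum_yn_y(\tau)$. Scaling $p$ does not affect optimality, so we allow unnormalized weights.

\begin{lemma}\label{lem:layer}
$G^f_q=\sum_y\int_0^\infty F(n_y(\tau))\,d\tau$.
\end{lemma}
\begin{proof}
Given $y$, it is optimal to guess in descending order of its list. The $k$th largest term is the measure of $\{\tau>0:n_y(\tau)\geq k\}$. Multiply by $f(k)$ and sum over $k$ and $y$.
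\end{proof}

For the rest of this section the channel is additive, so $n(\tau)$ does not depend on $q$. Call $q$ \emph{$L$-balanced} if, for each $\tau>0$, the counts $n_y(\tau)$ are all at most $L$ or all at least $L$. This is automatic for $L\leq0$ and for $L\geq N$. An integer vector is \emph{flat} if its entries differ by at most one.

\begin{lemma}\label{lem:bal}
We have $G_q^f\geq\Gl^f$, with equality if and only if $q$ is $L$-balanced whenever $f(L+1)>f(L)$. For strictly increasing $f$, this means that $\n(\tau)$ is flat for all $\tau$.
\end{lemma}
\begin{proof}
Write $F(n)=f(1)n+\sum_{L=1}^{N-1}(f(L+1)-f(L))(n-L)_+$ in Lemma~\ref{lem:layer}. We have
\[
\sum_y(n_y(\tau)-L)_+\geq(n(\tau)-ML)_+,
\]
with equality exactly when the counts are all at most $L$ or all at least $L$. The right side integrates to $\sum_{i>ML}\sigma_i$, so substituting it gives $\Gl^f$. The equality condition follows because each value of $\n(\tau)$ is taken on an interval of positive length.
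\end{proof}

\begin{lemma}\label{lem:easy}
If $\p_v$ is constant on $\Gamma\setminus\{0\}$, the zigzag attains $\Gl^f$. If $\Gamma=\mathbb Z_M$ and $\p_v$ is constant on $\{0,\ldots,b-1\}$ and on its complement, then $q(x)=bx$ attains $\Gl^f$.
\end{lemma}
\begin{proof}
Fix $\tau$. The symbols with some, but not all, of their terms at least $\tau$ form an interval of $[N]$. The other symbols contribute equally to all counts. In the second case, the symbols $x$ of this interval contribute to the lists $bx,\ldots,bx+b-1$, or all of them to the complementary lists. These runs are consecutive modulo $M$, so $\n(\tau)$ is flat. The first case is the same argument with runs of length one.
\end{proof}

\section{Proof of Theorem~\ref{thm:binary}}\label{sec:binary}

\begin{proof}[Proof of (i)]
The map $A\mapsto s_k=|A\cap[k]|$ is a bijection from questions to integer points of $\mathcal S$. Write $i=i_y(\tau)$ and $j=j_y(\tau)$. Since $p$ is descending, $n_y(\tau)$ counts the elements of $A$ in $[i]$ and the elements outside $A$ in $[j]$. Thus $n_y(\tau)=s_i+j-s_j$, and Lemma~\ref{lem:layer} gives $G_A^f=\Phi(s)$.

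Now take any $s\in\mathcal S$. Then $s_i+j-s_j$ lies between $i$ and $j$, so $\Phi(s)$ is defined. For $\theta\in[0,1)$, the sequence $s_k^\theta=\lfloor s_k+\theta\rfloor$ is an integer point of $\mathcal S$. If $\theta$ is uniform, then $s^\theta_i-s^\theta_j$ has mean $s_i-s_j$ and takes only the values $\lfloor s_i-s_j\rfloor$ and $\lceil s_i-s_j\rceil$. As $F$ is linear between consecutive integers,
\[
\int_0^1\Phi(s^\theta)\,d\theta=\Phi(s).
\]
If $s$ is a minimizer, then $s^\theta$ is therefore a minimizer for almost every $\theta$. This holds for every $\theta$, because $\theta\mapsto s^\theta$ is a right-continuous step function.

For each $y$, the pair $(i,j)$ changes at most $2N$ times as $\tau$ varies, and $F$ is a maximum of $N$ affine functions. Minimizing $\Phi$ is thus a linear program of polynomial size.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $s'_k=k-s_k$. Passing from $y$ to $\iota y$ exchanges $i$ and $j$, and $s'_j+i-s'_i=s_i+j-s_j$. Hence $\Phi(s')=\Phi(s)$. By convexity, $\Phi((s+s')/2)\leq\Phi(s)$, and $(s_k+s'_k)/2=k/2$. Rounding this sequence with $\theta=1/2$ gives the zigzag.
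\end{proof}

\begin{proof}[Proof of (iii)]
Merge the outputs as in the definition of symmetry, and set
\[
\kappa(t)=\sum_y\min\{W(y|0),tW(y|1)\},\qquad\kappa'(t)=\sum_y\min\{W(y|1),tW(y|0)\}.
\]
Suppose that $\kappa=\kappa'$ on $(0,1)$. Since $\kappa(t)=t\kappa'(1/t)$, they then agree on $(0,\infty)$. The slope of $\kappa$ drops by $W(y|1)$ at $t=W(y|0)/W(y|1)$, and likewise for $\kappa'$ with the inputs exchanged. So the outputs with two positive entries are paired by an involution as required. The remaining outputs, at most two, match because both rows of $W$ sum to one. Thus $W$ is symmetric. For our $W$, therefore, $\kappa(t)\neq\kappa'(t)$ for some $t\in(0,1)$.

For $f(k)=k$, the cost of a list is the sum of its terms plus the sum of the minima of all its pairs. Take $2\ell$ symbols of weight $1$ and $2\ell$ symbols of weight $t$. The zigzag and its complement both split each group in half. Change the label of one heavy symbol. The total contribution of the heavy pairs rises by $1-\kappa(1)\leq1$. The contribution of the mixed pairs changes by $\pm\ell(\kappa'(t)-\kappa(t))$, and we can choose the sign by choosing which label to change. For large $\ell$ the cost strictly decreases. By continuity, this persists when the weights are perturbed to be distinct.
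\end{proof}

The same counts handle adaptive questions.

\begin{proof}[Proof of Proposition~\ref{prop:adaptive}]
Put $\pb=1-\p$. The multiset of the probabilities $\Pr(X=x,Y_1=y_1,Y_2=y_2)$ is the same for all strategies. By Lemma~\ref{lem:layer} and convexity, it suffices to show that the four counts are flat at every threshold.

Let $\Delta(\tau)\in\{0,1\}$ be the parity of $|\{x:p(x)\geq\tau\}|$. After one zigzag,
\begin{equation}\label{eq:diff}
n_1(\tau)-n_0(\tau)=\Delta(\tau/\pb)-\Delta(\tau/\p).
\end{equation}
The number of final terms that are at least $\tau$ and have $y_1=y$ is $m_y=n_y(\tau/\pb)+n_y(\tau/\p)$. By~\eqref{eq:diff}, $m_1-m_0=\Delta(\tau/\pb^2)-\Delta(\tau/\p^2)\in\{0,\pm1\}$. By~\eqref{eq:diff} applied to the list of $y$, the second zigzag splits $m_y$ into $\lfloor m_y/2\rfloor$ and $\lceil m_y/2\rceil$. So the four counts are flat.

For three questions, take $N=5$ and $p(1)>\cdots>p(5)>p(1)\p/\pb$. Let $f(1)=0$ and $f(k)=1$ for $k\geq2$, so that Bob maximizes the sum of the largest terms of the eight lists. The eight largest terms overall are the five $p(x)\pb^3$ and the three copies of $p(1)\pb^2\p$, and all other terms are strictly smaller. If the first question is $\{1,3,5\}$, five of these eight fall into the four lists with $y_1=1$. If it is $\{1,2\}$, they split four and four, and two further zigzags put one in each list. The latter strategy is strictly better.
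\end{proof}

\section{Multiple-choice questions}\label{sec:multi}

Theorem~\ref{thm:dich}(i) is contained in Lemma~\ref{lem:easy}, and membership in NP follows from Lemma~\ref{lem:bal}. It remains to prove hardness.

Let $w_1>\cdots>w_r$ be the distinct positive noise probabilities, and let $B_j=\{v:\p_v=w_j\}$. In both theorems $r\geq3$ and $|B_1|=1$. After translating the answers we may assume $B_1=\{0\}$. Define operators on $\mathbb R^\Gamma$ by
\[
(T_jz)(y)=\sum_{v\in B_j}z(y-v).
\]
Then $T_1$ is the identity, and we abbreviate $T=T_2$ and $R=T_r$. We write $z\equiv z'$ if $z-z'$ is a constant vector, $|z|$ for the sum of the entries of $z$, and $\one_S$ for the indicator of a set $S$.

\subsection{Registers and gates}

We describe a prior by a sequence of \emph{writes} at times $t=1,\ldots,m$. A write names a positive rational $\rho$, its \emph{register}, and a \emph{size} $k$. At time $t$ it creates $k$ symbols of weight $\rho(1-\eta t)$. The numbers $\omega=\rho w_j$ are called \emph{gates}, and we say that $\rho$ \emph{feeds} $\omega$. Choose $\eta>0$ so that $\omega(1-\eta m)>\omega'$ for any two gates $\omega>\omega'$. In our reductions, all these numbers have polynomial bit length.

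Given a question, the \emph{content} $Z_\rho(t)\in\mathbb Z^\Gamma$ is the histogram of the labels of the symbols written to $\rho$ up to time $t$. The \emph{value} of a gate is
\[
\Sigma_\omega(t)=\sum_{(\rho,j):\,\rho w_j=\omega}T_jZ_\rho(t).
\]
Every positive posterior term has the form $\omega(1-\eta t)$, and
\begin{equation}\label{eq:count}
\n(\omega(1-\eta t))=\Sigma_\omega(t)+\sum_{\omega'>\omega}\Sigma_{\omega'}(m).
\end{equation}

\begin{lemma}\label{lem:close}
If $\n(\rho w_1(1-\eta m))\equiv0$ for all registers $\rho$, then $Z_\rho(m)\equiv0$ for all $\rho$. If the latter holds, then $\n(\omega(1-\eta t))\equiv\Sigma_\omega(t)$ for all $\omega$ and $t$.
\end{lemma}
\begin{proof}
The vector $\n(\rho w_1(1-\eta m))$ equals $Z_\rho(m)$ plus images, under the $T_j$, of final contents of larger registers. Induct downward from the largest register. The second claim follows from~\eqref{eq:count}.
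\end{proof}

Put $a=w_2/w_1$ and $d=w_r/w_1$, so that $d<a<1$. Our registers form a \emph{bus} $\rho_0>\rho_1>\cdots$, together with some extra registers called \emph{cells}. Consecutive bus registers $\rho_{c-1},\rho_c$ are joined by a \emph{link}, whose gate is $\rho_cw_1$. There are three types of link. In the table, $Z_c$ is the content of $\rho_c$ and $C$ is the content of the cell.
\begin{center}
\begin{tabular}{lll}
type & registers & value of its gate\\\hline
plain & $\rho_c=d\rho_{c-1}$ & $Z_c+RZ_{c-1}$\\
cell & $\rho_c=d\rho_{c-1}$, with a cell at $\rho_c/a$ & $Z_c+RZ_{c-1}+TC$\\
filter & $\rho_c=a\rho_{c-1}$, following a plain link & $Z_c+TZ_{c-1}$
\end{tabular}
\end{center}
These values are correct because only registers in $[\rho_c,\rho_c/d]$ can feed $\rho_cw_1$.

A \emph{port} is a bus register all of whose links are plain. Only registers in $(\rho d,\rho/d)$ can feed the gate $\rho w_2$. So if $\rho$ is a port, this gate has the value $TZ_\rho$, and we call it the \emph{private gate} of $\rho$. None of this is affected by multiplicative relations among the $w_j$.

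\subsection{Proof of Theorem~\ref{thm:dich}(ii)}

We use $f$ to impose tests on selected gates, and use the tests to check linear equations. We begin with the problem to be encoded.

\begin{lemma}\label{lem:lin}
Let $O$ be a nonempty finite set of rational vectors with the same nonzero norm and with sum zero. It is NP-hard to decide whether a system of homogeneous linear equations has a solution with all unknowns in $O$. This holds even if each equation is a signed sum of boundedly many unknowns, with repetitions allowed, and is solvable on its own.
\end{lemma}
\begin{proof}
Call a map $O\to O$ \emph{linear} if it extends linearly to the span of $O$. Choose a linear $\phi$ whose image $O'$ is as small as possible. Since $\sum_{o\in O}\phi(o)=0$, we have $|O'|\geq2$. Let $P,Q$ be the ends of an edge of the convex hull of $O'$. No other point of $O'$ lies on this edge, as $O$ lies on a sphere.

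Positive 1-in-3 SAT asks for a truth assignment with exactly one true variable in each of some given triples, and is NP-complete~\cite{Schaefer}. Introduce unknowns $K_o$ for $o\in O$, and impose on them a fixed integer basis of the linear relations among the points of $O$. Introduce an unknown $X_u$ for each variable $u$. For each triple impose
\[
X_u+X_v+X_w=2K_P+K_Q .
\]
A satisfying assignment gives a solution: take $K_o=o$, and take $X_u=Q$ for true $u$ and $X_u=P$ for false $u$.

Conversely, in any solution the map $\psi(o)=K_o$ is linear. By minimality, $\phi\psi\phi$ has image $O'$, so $\phi\psi$ permutes $O'$. Choose $k\geq1$ such that $(\phi\psi)^k$ is the identity on $O'$, and apply $(\phi\psi)^{k-1}\phi$ to the solution. We obtain a solution in $O'$ with $K_P=P$ and $K_Q=Q$. The average of each triple lies on the edge $PQ$. So its three members lie in $\{P,Q\}$, and exactly one is $Q$.
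\end{proof}

\paragraph{Tests.} The \emph{defect} of a vector is $\partial(z)=|z|-M\min z$. It is unchanged by adding constants, and it vanishes exactly when $z\equiv0$. A \emph{test} $(\omega,t,\delta)$ demands that $\partial(\Sigma_\omega(t))\leq\delta$. It is a \emph{zero test} if $\delta=0$. We always include the \emph{closing tests} $(\rho w_1,m,0)$ for all registers $\rho$.

With a test we associate $\tau=\omega(1-\eta t)$ and $L=(n(\tau)-\delta)/M$, which will be an integer. Let $f(k)$ be the number of these values $L$ that are smaller than $k$.

\begin{lemma}\label{lem:tests}
A question that attains $\Gl^f$ passes all tests. Conversely, suppose that $q$ passes all tests and that all final contents are $\equiv0$. Suppose also that for each test with $\delta>0$, the write at time $t$ is to a register feeding $\omega$ and uses every label at least $\delta$ times. Then $q$ attains $\Gl^f$.
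\end{lemma}
\begin{proof}
If $q$ attains $\Gl^f$, then it is $L$-balanced for each test. Since $n(\tau)\geq ML$, we get $\min\n(\tau)\geq L$, that is, $\partial(\n(\tau))\leq\delta$. Lemma~\ref{lem:close}, applied to the closing tests, lets us replace $\n(\tau)$ by $\Sigma_\omega(t)$.

Conversely, passing a test gives $L\leq n_y(\tau)\leq L+\delta$ for all $y$. At smaller thresholds all counts are at least $L$. Each list has at least $\delta$ terms equal to $\tau$, so at larger thresholds all counts are at most $L$. Now apply Lemma~\ref{lem:bal}.
\end{proof}

\paragraph{The alphabet.} The operators $T$ and $R$ are diagonalized by the characters of $\Gamma$. Let $E$ be the image under $RT$ of the zero-sum vectors. It corresponds to the nontrivial characters that are annihilated by neither operator. Let $\pi$ be the orthogonal projection onto $E$. Then $\pi$ is rational, annihilates constants, and commutes with translations. Both $T$ and $R$ are invertible on $E$, and
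\begin{equation}\label{eq:pi}
RTz\equiv0\iff\pi z=0 .
\end{equation}
Moreover $E\neq\{0\}$. Otherwise Parseval's identity would give $|B_2\cap B_r|=|B_2||B_r|/M>0$, although these sets are disjoint.

Define a subset of $\Gamma$, and a map on subsets that commutes with translations, by
\[
U_0=\argmax\,R^5T^2\one_{\{0\}},\qquad\Psi(U)=\argmax\,(-R^8T\one_U).
\]
Here $\argmax$ is the set of all maximizing coordinates. If $z$ is a nonzero element of $E$ plus a constant, then $\langle\pi z,\one_{\argmax z}\rangle>0$, and so $\pi\one_{\argmax z}\neq0$. Since $\pi\one_{\{0\}}\neq0$, induction gives $\pi\one_{\Psi^i(U_0)}\neq0$ for all $i\geq0$.

Put $h=(2^M)!$, a constant for which $\Psi^{2h}=\Psi^h$, and put $U^*=\Psi^h(U_0)$. The set
\[
O=\{\pi\one_{U^*+x}:x\in\Gamma\}
\]
satisfies the hypotheses of Lemma~\ref{lem:lin}. We reduce from a system over $O$ with $\nu$ unknowns.

\paragraph{Operations.} Along with the writes, we specify \emph{intended} contents, which depend on some labels $x_b\in\Gamma$. Up to a constant, each intended content is a sum of boundedly many translates, by these labels, of vectors from a fixed finite set. Its sum modulo $M$ therefore does not depend on the labels.

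A \emph{free write} is a write large enough, and of the right size modulo $M$, to pass from the old intended content to the new one. We also make it large enough to do so while using every label at least $\delta$ times, for the largest $\delta$ in any test. Its size can be taken bounded and independent of the $x_b$. We use three operations.
\begin{itemize}
\item To \emph{run} a link, make a free write to its lower register and apply a zero test to its gate. The intended content is the one that passes the test.
\item To \emph{check} a port, apply a zero test to its private gate. This forces $\pi Z=0$ for its content $Z$.
\item To \emph{clear} a port, make a free write with intended content $0$, and check it.
\end{itemize}

A \emph{stage} consists of three links leading from an input port to an output port. The outer two links are plain, and the middle one is a cell link or a filter link. Running a stage means running its links in order. Let $I$ be the content of the input port. Running a cell stage gives the output $-R^3I+RTC$, up to a constant. So running a \emph{pair} of consecutive cell stages, with cell contents $C$ and $C'$, gives
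\begin{equation}\label{eq:pair}
R^6I+RT(C'-R^3C).
\end{equation}
Running a filter stage puts $RTI$ in the lower register of its filter link, which we call $J$. The output is then $-R^2TI$.

Repeated multiplication by $R$ could make contents grow exponentially. To prevent this we use filter stages in a second way, which we call \emph{thresholding}. Suppose that $RTI$ will be, up to a constant, some translate of a known vector $z$. Put $k=|\argmax z|$.

To \emph{prepare} the stage, clear its input port and run its first two links, which forces $J$ to have content $\equiv0$. Then make a write of size $k$ to $J$. Its content is now $\equiv g$, where $g\geq0$ is an integer vector with $|g|=k$.

Later, when $I$ is in the input port, run the first link. Then test the gate of the filter link with $\delta=\partial(-z)+k-M\geq0$, and run the third link. The tested value is $\equiv g+g'$, where $g'=\max(RTI)-RTI\geq0$. Since $|g'|=\partial(-z)$, the test says that $\min(g+g')\geq1$. As $g'$ vanishes at exactly $k$ coordinates, this holds if and only if $g=\one_{\argmax RTI}$, which is the intended value. The output is therefore
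\begin{equation}\label{eq:thr}
-R\one_{\argmax RTI}.
\end{equation}
These are our only tests with $\delta>0$. Each immediately follows a free write to a register that feeds the tested gate, as Lemma~\ref{lem:tests} requires.

\paragraph{The reduction.} The bus starts with $h(\nu+1)$ \emph{blocks}, each a pair followed by a filter stage. After them come one more filter stage and one more pair, the \emph{accumulator}. Consecutive stages share a port. Unknown number $v$ is stored in block $hv$. All conclusions below hold for every question that passes the tests.

\emph{Initialization.} In each block $b$, make a write of size $1$ to the first cell, so that $C=\one_{\{x_b\}}$ for some label $x_b$. Make a free write to the second cell, with intended content $R^3C$. Clear the input port, run the pair, and check its output. By~\eqref{eq:pair},
\begin{equation}\label{eq:init}
\pi(C'-R^3C)=0 .
\end{equation}
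These cells are not written to again until the end. By~\eqref{eq:pi} and~\eqref{eq:pair}, running the pair now maps any input $I$ to $R^6I$. Thus a signal can cross a stored label without being affected by it.

\emph{Delivery of unknown $v$.} Let $b=hv$. Prepare the filter stages of block $b$ and of all later blocks. Clear the middle port of the pair in block $b$, and run its second cell stage. By~\eqref{eq:init}, the output $I$ satisfies $RTI\equiv R^5T^2\one_{\{x_b\}}$. Thresholding gives $-R\one_{U_0+x_b}$.

In each later block, run the pair and then threshold. By~\eqref{eq:thr}, this turns $-R\one_U$ into $-R\one_{\Psi(U)}$. The sizes and defects needed for thresholding do not depend on $x_b$, so the reduction can compute them. The number of later blocks is a positive multiple of $h$, so the last block outputs $-R\one_{U^*+x_b}$. Finally, run the extra filter stage. The input port of the accumulator now holds $R^3T\one_{U^*+x_b}$.

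\emph{Addition.} Let $C,C'$ now denote the contents of the accumulator's cells. Perform the following two steps.
\begin{enumerate}
\item Make a free write to the second cell, clear the input port, run the pair, and check its output. This forces $\pi C'=\pi R^3C$.
\item Make a free write to the first cell, deliver unknown $v$, run the pair, and check its output. This forces $\pi(R^8\one_{U^*+x_{hv}}+C'-R^3C_{\mathrm{new}})=0$.
\end{enumerate}
Together they give $\pi C_{\mathrm{new}}=\pi(C+R^5\one_{U^*+x_{hv}})$. Exchanging the clearing and the delivery gives subtraction instead. The intended contents are the integer vectors that satisfy the same identities without $\pi$.

\emph{Equations.} To \emph{probe} the accumulator, clear its input port, run its first cell stage, and check its middle port. This forces $\pi C=0$. For each equation, make a free write to the first cell with intended content $0$, and probe. Then add or subtract the terms of the equation, and probe again. Since $R$ is invertible on $E$, the second probe says that the equation holds for the values $X_v=\pi\one_{U^*+x_{hv}}$.

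At the very end, make a free write with intended content $0$ to every register, and apply the closing tests.

\paragraph{Correctness.} The number of writes, and hence $N$, is polynomial. Each test has defect exactly $\delta$ for the intended contents of some choice of labels. For the second probe of an equation, take a solution of that single equation. For the other tests, any choice will do. Since $|z|$ and $\partial(z)$ are congruent modulo $M$, Lemma~\ref{lem:close} shows that every $L$ is an integer.

If the system is solvable, the corresponding intended contents pass all tests, and $\Gl^f$ is attained by Lemma~\ref{lem:tests}. If $\Gl^f$ is attained, then all tests are passed, and the values $X_v\in O$ solve the system. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

Now $f$ is strictly increasing, so every gate is constrained at all times and a different construction is needed. By~\eqref{eq:H}, each $B_j$ is a singleton $\{v_j\}$. We use plain and cell links only, with the cell links far apart. All writes have size $1$, so all posterior terms are distinct. Every register receives a multiple of $M$ symbols. By Lemmas~\ref{lem:bal} and~\ref{lem:close}, a question attains $\Gl^f$ if and only if all final contents are $\equiv0$ and all gate values are flat at all times.

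Rename the labels of each register by a translation of $\Gamma$. Going down the bus, we can choose these translations so that the value of each link's gate is a translate of the sum of the renamed contents that feed it. The same then holds for every gate. Indeed, two registers that feed a common gate belong to a common link. If they feed it through $w_i$ and $w_j$, their relative shift there is $v_i-v_j$. By~\eqref{eq:H}, this shift depends only on the ratio of the two registers, so it equals their shift at the gate of the link. From now on we work with renamed contents.

\paragraph{A planar problem on sets.} Deciding whether a connected plane graph is 3-colorable is NP-complete~\cite{GJS}. Given such a graph, orient its edges. We seek subsets of $\Gamma$: a set $S_u$ of size $1$ for each vertex, a set $S_e$ of size $2$ for each edge, and, if $M\geq4$, a set $S_\varphi$ of size $3$ for each face. For each edge $e=(u,v)$ and each face $\varphi$ incident with it, we require
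\[
S_u\subset S_e,\qquad S_v\cap S_e=\emptyset,\qquad S_u,S_v,S_e\subset S_\varphi .
\]
Given a 3-coloring, let $S_u$ be the color of $u$, let $S_\varphi$ be the palette, and let $S_e$ be the palette without the color of $v$. Conversely, the constraints give $S_u\neq S_v$. For $M\geq4$ they also give $S_\varphi=S_e\cup S_v$ on both sides of $e$, so all faces have the same set. In either case we obtain a 3-coloring.

The graph of these constraints is a subgraph of the barycentric subdivision, and so is planar. We call its vertices \emph{variables}. Every planar graph has a visibility representation, computable in polynomial time on a grid of polynomial size~\cite{TT}. In it, vertices are disjoint horizontal segments, and each edge is a vertical segment that joins its two ends and meets no other vertex. After scaling and perturbing, we may assume that the variables have distinct integer heights. We may also assume that the vertical segments and the ends of the horizontal segments have distinct abscissas.

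\paragraph{The reduction.} Let there be $\ell$ disjointness constraints, and put $K=10(\ell+1)$. Assign the register $\rho_{Ky}$ to the variable at height $y$, measured downward. If the $i$th disjointness constraint has its upper end at $\rho_c$, give it a cell in the link from $\rho_{c+10i}$ to $\rho_{c+10i+1}$. The cells are thus far from each other and from all variables.

A \emph{burst} consists of $M$ writes to one register. Its first $k$ writes \emph{open} it with size $k$, and the others \emph{close} it. Sweep the drawing from left to right. At the left end of a variable's segment, open a burst whose size is that of the variable. At the right end, close it.

At a vertical segment, form a \emph{path} from the upper variable to the lower one. It consists of the bus registers between them, with the constraint's own cell inserted if it has one. The number of inner registers of the path is odd for a containment constraint and even for a disjointness constraint. If the upper variable has size $k$, give the inner registers one burst each, with sizes $M-k,k,M-k,\ldots$ in order.
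\begin{itemize}
\item For containment, open all these bursts and then close them.
\item For disjointness, open the bursts above the cell and the burst of the cell. Close those above the cell. Then open those below the cell. Finally close these and the cell.
\end{itemize}
By visibility, no inner register of the path has a variable's burst in progress. At any time, each gate is fed by at most two registers with a burst in progress. If there are two, they are consecutive on the current path.

\paragraph{Completeness.} Suppose the sets exist. In each variable's burst, list $\Gamma$ starting with the variable's set. Consider a constraint with upper set $S$ and lower set $S'$. Choose an order of $\Gamma$ in which $S$ is an initial segment, and in which $S'$ is an initial segment (for containment) or a final segment (for disjointness). List $\Gamma$ in the reverse order in the odd-numbered inner bursts, and in this order in the even-numbered ones.

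Up to a constant and a translation, every gate value is then an indicator, or the sum of the indicators of an initial and a final segment of one order. Such vectors are flat. All final contents are $\equiv0$, so $\Gl^f$ is attained.

\paragraph{Soundness.} Suppose $\Gl^f$ is attained. By its private gate, the content of a port is always flat. So a port is $\equiv0$ between bursts, and the register of each open variable is $\equiv\one_S$ for a set $S$ of the right size. A cell has only one burst, so it is $\equiv0$ before and after that burst. Finally, consider a bus register of a cell link. It is $\equiv0$ whenever it and its neighboring port are both between bursts, by the gate of the plain link that joins them.

Any two consecutive registers on a path are at some time both fully open. At that time the third register of their link, if there is one, is $\equiv0$ by the previous paragraph. So the sum of their contents is flat. If their sizes add up to $M$, this sum is $\equiv0$. Starting from the upper set $S$, the inner registers therefore hold $\Gamma\setminus S,\,S,\,\Gamma\setminus S,\ldots$ in turn.

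For a containment constraint, the last step shows that $\one_{\Gamma\setminus S}+\one_{S'}$ is flat, so one of $S,S'$ contains the other. For a disjointness constraint, it shows that $\one_S+\one_{S'}$ is flat. Since $|S|+|S'|=3\leq M$, the two sets are disjoint. Thus all constraints hold, and the graph is 3-colorable. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
If two probabilities are equal, translate the answers and apply Lemma~\ref{lem:easy}. Otherwise, the only possible coincidence among the ratios $w_i/w_j$ with $i<j$ is $w_1/w_2=w_2/w_3$. In $\mathbb Z_3$, three distinct elements always satisfy $v_1-v_2=v_2-v_3$. So~\eqref{eq:H} holds and Theorem~\ref{thm:fixed} applies.

If optimality could be tested in polynomial time, then an optimal question that misses $\Gl^f$ would certify that $\Gl^f$ is not attained. This would put an NP-complete problem in coNP.
\end{proof}

\section{Discussion}\label{sec:disc}

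For a single yes/no question, the problem is now solved over every finite channel, and the zigzag is the special case that symmetry selects. For multiple-choice questions, any preference among Carole's lies makes exact optimization hard, provided that all lies are possible and the truth is the single most likely answer.

Two gaps remain. First, in Theorem~\ref{thm:dich} the cost $f$ is part of the input. For the expected guessing time we have proved hardness only under~\eqref{eq:H}. We expect it to hold for all channels in Theorem~\ref{thm:dich}(ii), but that proof relies on leaving most gates untested, which a strictly increasing $f$ does not allow.

Second, we have not classified all additive channels. The proof of Theorem~\ref{thm:dich}(ii) uses only that the most likely noise value is unique and that there are at least three distinct positive probabilities. It therefore covers many channels with zeros as well. When several values tie for most likely, the dichotomy must take another form, since Lemma~\ref{lem:easy} gives further tractable channels. The smallest case we leave open is the ternary noise $(\p_0,\p_1,0)$ with $\p_0>\p_1>0$.

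\end{document}
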